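\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Universal sets for Halley's method]{Polynomial bounds for universal sets of initial conditions for Halley's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many initial conditions Halley's root-finding algorithm needs in order to find all roots of all normalized polynomials of degree $d$. We prove that the basin of attraction of every root contains a disk of radius $d^{-\kappa}$ in a fixed annulus, even when the immediate basin is bounded. Hence a square grid with polynomially many points is enough. We also prove that, for large $d$, at least $d^{1+\varepsilon}$ points are necessary, whereas $O(d\log^2d)$ points suffice for Newton's method.
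\end{abstract}

\maketitle

\section{Introduction}

A root-finding algorithm applied to a complex polynomial is a rational map, and since Cayley its behaviour has been studied by means of iteration theory. The local theory says how fast a good approximation of a root improves. The global theory should say where to start when no approximation is available.

Let $\mathcal P_d$ be the set of polynomials of degree $d\ge2$ whose roots lie in the closed unit disk. Any polynomial can be brought to this form by rescaling the variable. An algorithm assigns to $p$ a rational map $F_p$ having the roots of $p$ as attracting fixed points. The basin of attraction of a root $\alpha$ is
$$A_{F_p}(\alpha)=\{z\in\C \mid F_p^n(z)\to\alpha\},$$
and its component $A^\star_{F_p}(\alpha)$ containing $\alpha$ is the immediate basin. A set $\mathcal S\subset\C$ is {\it universal in degree $d$} if it meets $A_{F_p}(\alpha)$ for every $p\in\mathcal P_d$ and every root $\alpha$ of $p$. Such a set has at least $d$ points.

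For Newton's map $N_p=\mathrm{id}-p/p'$, Hubbard, Schleicher and Sutherland \cite{HSS} constructed a universal set with about $1.11\,d\log^2d$ points; see \cite{BLS} for a probabilistic version. Their proof uses the fact that each immediate basin is simply connected and reaches infinity through channels of definite modulus.

The wish to have such a set for a method of order three is the stated motivation of the study of Traub's method in \cite{CEGJ}, and it also motivates the work of Canela, Garijo and Jarque \cite{CGJ}. The most classical method of order three is Halley's,
$$H_p(z)=z-\frac{2p(z)p'(z)}{2p'(z)^2-p(z)p''(z)},$$
which belongs to K\"onig's family \cite{BH}. For this method the approach of \cite{HSS} breaks down. The Julia set can be disconnected \cite{Ho}, and it is proved in \cite{CGJ} that $A^\star_{H_p}(0)$ is bounded for $p(z)=z(z^n-1)$, $n\ge5$; see also \cite{LPP}. A root with a bounded immediate basin can only be reached from far away through other components of its basin. Moreover, the roots may form nested clusters at about $d$ different scales, so a constant loss at each scale would make those components exponentially small.

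Our main results show that the smallest universal set for Halley's method has polynomial size, and that the exponent is larger than one. Multiple roots are allowed throughout.

\begin{thmA}
There is an absolute constant $\kappa$ such that, for every $d\ge2$, every $p\in\mathcal P_d$ and every root $\alpha$ of $p$, the set $A_{H_p}(\alpha)\cap\{10<|z|<50\}$ contains a disk of radius $d^{-\kappa}$. In particular, the grid
$$\mathcal S_d=d^{-\kappa}\,\mathbb Z[i]\cap\{10<|z|<50\},$$
which has $O(d^{2\kappa})$ points, is universal in degree $d$ for Halley's method.
\end{thmA}

\begin{thmB}
There is $\varepsilon>0$ such that, for all large $d$, every universal set in degree $d$ for Halley's method has at least $d^{1+\varepsilon}$ points.
\end{thmB}

Thus Halley's method needs more initial conditions than Newton's by a power of $d$, and by no more than a power. The constants $\kappa$ and $\varepsilon$ come from compactness arguments and are not computed. However, $\kappa$ is not needed to choose the points: listing finer and finer dyadic grids gives one explicit sequence whose first $d^{O(1)}$ terms are universal in degree $d$, for every $d$. We do not estimate the number of iterations. Lemmas \ref{lem:step} and \ref{lem:picard} are specific to Halley's map, and we make no claim about Traub's method.

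Both proofs use the coordinate $\log p$, whose role in root finding goes back to Smale \cite{Sm}. In this coordinate $H_p$ is almost a translation, except near the critical points of $p$. For Theorem A we count the places near critical points at which the basin contains a disk of relative size $e^{-\tau}$. This count is at most polynomial in $d$, so it must stall at some $\tau=O(\log d)$. When it stalls, the branching of the level curves of $|p|$ provides a backward orbit that rarely comes near a critical point. The Schwarz lemma then carries a disk of the basin along this orbit, with bounded loss. For Theorem B we find a cluster of roots whose basin gets slightly less than its proportional share of area, and we nest such clusters.

In Section \ref{sec:prelim} we collect the background and describe $H_p$ in the coordinate $\log p$. Sections \ref{sec:A} and \ref{sec:B} contain the proofs of Theorems A and B.

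\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Mi} for rational iteration. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated. For a nonconstant holomorphic function $f$ and $u=f/f'$ we have
\begin{equation}\label{eq:H}
H_f(z)=z-\frac{2u(z)}{1+u'(z)}.
\end{equation}
A zero of $f$ of multiplicity $m$ is a fixed point with multiplier $\nu_m=(m-1)/(m+1)$. A zero of $f'$ of order $k$ at which $f\neq0$ is a fixed point with multiplier $1+2/k$. If $f$ is a polynomial of degree $d\ge2$, then $H_f(z)=\nu_dz+O(1)$ near $\infty$. Since $H_f(z)$ is the zero of the M\"obius map that agrees with $f$ to second order at $z$, we have $H_{f\circ M}=M^{-1}\circ H_f\circ M$ for every M\"obius map $M$.

We use Koebe's theorems, Rad\'o's theorem (a continuous function that is holomorphic off its zero set is holomorphic), and the following three results.

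\begin{theorem}[Markov's inequality on continua \cite{Po,Er}]\label{thm:markov}
If $K\subset\C$ is a continuum and $p$ is a polynomial of degree $d$, then $\diam K\cdot\max_K|p'|\le4d^2\max_K|p|$.
\end{theorem}

\begin{theorem}[Bergweiler \cite{Be}]\label{thm:berg}
Let $K,\epsilon>0$ and let $\mathcal F$ be a family of meromorphic functions in a plane domain. Suppose that each $g\in\mathcal F$ satisfies $g'\ne1$ everywhere, $0<|g'|\le K$ at the zeros of $g$, and $|\sum_j1/g'(z_j)-1|\ge\epsilon$ for every finite set $\{z_j\}$ of at least two zeros of $g$. Then $\mathcal F$ is normal.
\end{theorem}

\begin{theorem}[Yau's Schwarz lemma \cite{Ya}]\label{thm:yau}
A holomorphic map from a Riemann surface with a complete conformal metric of curvature at least $-1$ to a surface with a hyperbolic metric of curvature $-1$ does not increase lengths.
\end{theorem}

For a closed set $E\subset\Ch$, let $\lambda_E$ be the density of the hyperbolic metric of $\Ch\setminus E$, with curvature $-1$. We put $\lambda_E=\infty$ on $E$, and $\lambda_E=0$ off $E$ if $E$ has at most two points. By the theorems of Montel and Hurwitz, if $E_j\to E$ in the Hausdorff metric and $E$ has at least three points, then
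\begin{equation}\label{eq:lsc}
\liminf\lambda_{E_j}(0)\ge\lambda_E(0).
\end{equation}

Now let $p$ be a polynomial with at least two distinct roots. Put $u=p/p'$, $h=\log|p|$ and $X=\{z\in\C\mid p(z)\ne0\}$. The {\it flat metric} $|dz|/|u|$ on $X$ is complete, and we denote its area by $\mu$. It is Euclidean in the local coordinate $W=\log p$, except at the zeros of $p'$ in $X$, which we call {\it cone points}. We think of $h=\Re W$ as height, so that $\Im W$ is the horizontal coordinate. A regular level curve of $h$ that encloses $m$ roots, counted with multiplicity, has flat length $2\pi m$.

Let $R(z)$ be the flat distance from $z$ to the cone points. If $R(z)>0$, there is a locally univalent {\it flat chart}
$$\psi_z:D(0,R(z))\to X,\qquad \psi_z(0)=z,\qquad p(\psi_z(W))=p(z)e^W,$$
and $\psi_z'=u\circ\psi_z$. Put $\omega(z)=1/m$ if the level curve through $z$ has length $2\pi m<R(z)$, and $\omega(z)=0$ otherwise. Finally, put
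$$\eta(z)=R(z)^{-3}e^{-\omega(z)R(z)/10}.$$

\begin{lemma}[\bf Flat charts]\label{lem:chart}
Let $R=R(z)>0$, $\omega=\omega(z)$ and $a=u'\circ\psi_z=\psi_z''/\psi_z'$. Then
$$|a(W)|\le C\Big(\omega+\frac1{R-|W|}\Big)\quad(|W|<R),\qquad |a(W)-\omega|\le \frac CRe^{-\omega R/8}\quad(|W|\le R/4).$$
\end{lemma}

\begin{proof}
If $\psi_z$ takes the same value at two points, their difference lies in $2\pi i\mathbb Z$ and is a period of $\psi_z$. The least modulus of a period is the length of the level curve through $z$. So, if $\omega=0$, then $\psi_z$ is univalent on each subdisk of radius at most $R/2$, and both bounds follow from Koebe's theorem.

If $\omega=1/m$, then $\psi_z$ is univalent on subdisks of radius at most $\pi m$, which gives the first bound. The function $a$ extends with period $2\pi im$ to $|\Re W|\le R/2$, and it is $O(1/m)$ there. Its mean is $1/m$, because the level curve has turning number one. Its Fourier series gives $|a-1/m|\le Cm^{-1}e^{-R/4m}$ for $|\Re W|\le R/4$, which implies the second bound.
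\end{proof}

Fix a large absolute constant $R_*$, and call $z$ {\it free} if $R(z)>R_*$ and $\omega(z)\ne1$. By Lemma \ref{lem:chart}, the free points form a union of components of $\{R>R_*\}$.

\begin{lemma}[\bf Halley's map is almost a translation]\label{lem:step}
Let $z$ be free, and let $v_0(a)=\frac1a\log\frac{1+a}{1-a}=2+O(a^2)$. For $|W|\le R(z)/10$ we have $H_p(\psi_z(W))=\psi_z(W-v(W))$, where $v$ is holomorphic and
$$|v-v_0(\omega(z))|\le CR(z)\eta(z),\qquad |v'|\le C\eta(z).$$
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the equation for $v=v(W)$ is
$$\int_0^v\exp\Big(-\int_0^\xi a(W-t)\,dt\Big)d\xi=\frac2{1+a(W)}.$$
For constant $a$ it has the solution $v_0(a)$. Put $\epsilon=R^{-1}e^{-\omega R/8}$. On $|W|\le R/6$ we have $a'=O(\epsilon/R)$. Rouch\'e's theorem then gives $v=v_0(a(W))+O(\epsilon/R)$ on $|W|\le R/8$. Since $v_0$ is even, $v_0(a)-v_0(\omega)=O((\omega+\epsilon)\epsilon)$. Both errors are $O(R\eta)$, and Cauchy's estimate gives the bound on $v'$.
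\end{proof}

We regard $v$ as a function on the free points, and $v'$ always denotes its derivative in the coordinate $W$. Note that $|v-2|<1/2$ and $|\Im v|\le CR\eta$. A free point $z$ has a unique preimage $G(z)=\psi_z(W)$ under $H_p$ with $|W-2|<1$.

\section{Proof of Theorem A}\label{sec:A}

Let $p\in\mathcal P_d$ have at least two distinct roots, and let $A=A_{H_p}(\alpha)$. Define the {\it local scale} and the rescaled polynomial by
$$r(z)=\min_{w}\big(|z-w|+|u(w)|\big),\qquad p_z(w)=p(z+r(z)w)/p(z).$$
The function $r$ is $1$-Lipschitz, it is positive on $X$, and $r\le|u|$. By Koebe's theorem, $|u|\le Cr$ wherever $R\ge1/2$. Let $d_r$ be the distance defined by $|dz|/r$, and let $B_r(x,K)$ denote its balls. If a path meets $B_r(x,K)$ and is not contained in $B_r(x,K+1)$, then the function $g=(|u|/r)\mathbf 1_{B_r(x,K+1)}$ satisfies
\begin{equation}\label{eq:cross}
\int_{\rm path} g\,|dW|\ge1,\qquad\text{while}\qquad \int_X g\,d\mu\le\int_{B_r(x,K+1)}\frac{|dz|^2}{r^2}\le C(K).
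\end{equation}

We identify the disk $D(w,t)$ with the point $(w,t)$ of hyperbolic upper half-space, whose distance is given by $2\cosh\dist((z,s),(w,t))=(|z-w|^2+s^2+t^2)/(st)$. Let $\mathcal B$ be the set of disks contained in $A$, and put
$$\hat z=(z,r(z)),\qquad \delta(z)=\dist(\hat z,\mathcal B).$$
Up to a bounded factor, $e^{-\delta(z)}$ is the radius of the largest spherical disk in $(A-z)/r(z)$. The function $\delta$ is $2$-Lipschitz for $d_r$. Theorem A will follow from the next statement.

\begin{theorem}\label{thm:main}
We have $\dist((0,1),\mathcal B)\le C\log d$.
\end{theorem}

Let $\mathcal N$ be a maximal subset of $\{R\le1\}$ that is $1$-separated for $d_r$. The disks $D(x,r(x)/3)$, $x\in\mathcal N$, are disjoint. We call $\mathcal N$ the {\it net} and put
$$N(\tau)=\#\{x\in\mathcal N\mid\delta(x)\le\tau\}.$$

\begin{lemma}[\bf The net]\label{lem:net}
The following statements hold.
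\begin{itemize}
\item[(a)] We have $\#\mathcal N\le Cd^5$ and $\min_{\mathcal N}\delta\le C\log d$.
\item[(b)] There is a measurable map $\Pi:X\to\mathcal N$ such that
$$d_r(z,\Pi z)\le C(1+R(z)),\qquad \dist(\hat z,\widehat{\Pi z})\le C\big(1+\log^+R(z)+\omega(z)R(z)\big),$$
and $\mu\{R\le\rho,\ \Pi=x\}\le C\rho^2$ for all $x\in\mathcal N$ and $\rho\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a continuum. Applying Theorem \ref{thm:markov} to all derivatives of $p$ and using Taylor's formula, we get $r(z)\ge c\diam K/d^2$ whenever $z\in K$ and $|p(z)|\ge e^{-2}\max_K|p|$. Hence the closed flat unit ball about a cone point contains at most $Cd^4$ net points. This bounds $\#\mathcal N$.

Let $V\ni\alpha$ be the largest component of a set $\{|p|<t\}$ that contains no cone point, and let $m$ be the multiplicity of $\alpha$. There is a conformal map $\varphi:\mathbb D\to V$ with $p\circ\varphi=t\zeta^m$. Then $u\circ\varphi=\zeta\varphi'/m$, so Koebe's theorem and \eqref{eq:H} give
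$$H_p(z)-\alpha=(z-\alpha)\Big(1-\frac{2+O(\zeta)}{m+1}\Big),\qquad z=\varphi(\zeta),\quad|\zeta|\le c.$$
Thus $A\supset D(\alpha,c\,|\varphi'(0)|)$, and $|\varphi'(0)|\ge c\diam V/d^2$ by Theorem \ref{thm:markov}. At a cone point on $\partial V$ we have $c\diam V/d^2\le r\le\diam V$, so $\delta\le C\log d$ there. This proves (a).

If $R(z)\le1$, put $z'=z$. Otherwise take a shortest segment from $z$ to a cone point, and let $z'$ be its point with $R(z')=1$. Let $\Pi z$ be a net point with $d_r(z',\Pi z)\le1$. Between $z$ and $z'$ we have $|u|\asymp r$, and by Lemma \ref{lem:chart} the function $\log|u|$ varies by at most $C(\log R+\omega R)$. The two distance bounds follow.

Finally let $\rho\ge2$. Contract each point with $\rho/2<R\le\rho$ and $\Pi=x$ by the factor $\rho$ towards its cone point, along the chosen segment. This map is injective, divides areas by $\rho^2$, and takes values in $B_r(x,C)$, which has bounded flat area. Summing over dyadic scales gives the area bound.
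\end{proof}

The next lemma says that rescaling at most net points gives limits that are entire functions. Its counting step is a variant of an argument of Benjamini and Schramm \cite{BS}.

\begin{lemma}[\bf Bounded geometry]\label{lem:good}
For all $K\ge1$ and $\epsilon>0$ there is $M=M(K,\epsilon)$ such that, for every $\tau$, at most $\epsilon N(\tau+M)$ net points $x$ satisfy both $\delta(x)\le\tau$ and $\max_{|w|\le K}|p_x(w)|>M$.
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge2$. We claim that the following holds for some $M=M(K,\ell)$. If $\max_{|w|\le K}|p_x|>M$, then there are $b_1,b_2$ with $|b_1-x|\le Kr(x)$ and $|b_1-b_2|=r(x)$ such that each disk $D(b_i,r(x)/100)$ contains $4\ell$ net points $y$ with $\dist(\hat x,\hat y)\le M$.

Otherwise, take counterexamples with $M=j\to\infty$. Let $f_j$ be the rescaled polynomials, with associated functions $r_j$ and $R_j$. We may assume that $r_j\to r_\infty$ locally uniformly. Let $\Omega\ni0$ be the largest domain on which $(f_j)$ is locally bounded. Since $|f_j'/f_j|\le1/r_j$, we have $\Omega\supset\mathbb D$ and $r_\infty=0$ on $\partial\Omega$. By the maximum principle $\Omega$ is simply connected, and it does not contain $\overline D(0,K)$. So $\partial\Omega$ has no isolated points, and it contains points $b_1,b_2$ with $|b_1|\le K$ and $|b_1-b_2|=1$. Passing to a subsequence, $f_j\to f$ on $\Omega$, with $f(0)=1$. On $\Omega'=\Omega\setminus f^{-1}(0)$ we have $r_\infty>0$, and we may assume that $\min(R_j,1)$ converges there to a function $R_\infty$.

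Let $D$ be a disk centred at $b_i$, and suppose that $R_\infty=1$ on $D\cap\Omega'$. Then $|f/f'|\le Cr_\infty$ there. By Rad\'o's theorem $f/f'$, extended by zero outside $\Omega$, is holomorphic in $D$. It vanishes on $D\cap\partial\Omega$ and hence identically, which is absurd. So points of $\Omega'$ with $R_\infty<1$ accumulate at $b_i$. Choose $4\ell$ of them, very close to $b_i$ and with widely different values of $r_\infty$. For large $j$, the net points nearest to them are distinct and lie at bounded hyperbolic distance from $(0,1)$. This contradiction proves the claim.

Now translate the dyadic grid at random. Call a dyadic square {\it heavy} if it contains at least $\ell$ net points with $\delta\le\tau+M$. The minimal heavy squares are disjoint, so at most $N(\tau+M)/\ell$ squares have two or more heavy children. Let $x$ be one of the points to be counted. Each of its two disks meets a heavy square of side in $[r(x)/16,r(x)/8)$. With probability at least $1/2$, both disks lie in one square of side in $[8r(x),16r(x))$. In that case the smallest common ancestor of the two heavy squares has two heavy children, and its side is comparable to $r(x)$. A given square arises in this way from at most $C(K)$ net points $x$. So the number of such $x$ is at most $2C(K)N(\tau+M)/\ell$, and we take $\ell$ large.
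\end{proof}

From now on we suppose that Theorem \ref{thm:main} is false. Then for each $n$ there are $p=p_n\in\mathcal P_{d_n}$ and a basin $A=A_n$ with
\begin{equation}\label{eq:contra}
\dist((0,1),\mathcal B)\ge n\log d_n.
\end{equation}
We usually omit the index $n$. Choose $\tau=\tau_n\ge0$ maximizing $e^{-\tau/\sqrt n}N(\tau)$, and put $N=N(\tau)$ and $L=n^{1/4}$. By Lemma \ref{lem:net}(a),
\begin{equation}\label{eq:stall}
\tau\le C\sqrt n\log d_n,\qquad N\ge1,\qquad N(\tau+t)\le e^{t/\sqrt n}N\quad(t\ge0).
\end{equation}
In particular, only $o(N)$ net points satisfy $\tau<\delta\le\tau+3L$.

\begin{lemma}[\bf Many independent arcs]\label{lem:arcs}
For large $n$ there are at least $cN$ regular level curves of $h$, bounding pairwise disjoint closed disks, each of which contains an arc of flat length one on which $R\le11$ and $\delta<\tau+L/2$.
\end{lemma}

\begin{proof}
Let $P$ be the union of the disks $D(x,r(x)/3)$ over the net points with $\delta(x)\le\tau$. On $P$ we have $R\le3/2$. By Lemma \ref{lem:good}, at least $N/2$ of these points satisfy $|p_x|\le C$ on $D(0,2)$. By the definition of $r$, no limit of such functions $p_x$ is constant. Hence $\mu(P)\ge cN$.

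From $z\in P$ draw two flat paths, one for each choice of sign. Go up by $2$ to a point $z^\uparrow$, then horizontally by $\pm2$, then down by $4$ to a point $z_\pm$, and finally horizontally by $1$. For almost every $z$ these paths avoid the cone points, and $R\le11$ along them. A path that reaches $\{\delta=\tau+L/2\}$ meets $B_r(x,C)$ for one of $o(N)$ net points $x$. Flat translations preserve $\mu$, so \eqref{eq:cross} and Fubini's theorem show that this happens only for a set of $z$ of area $o(N)$. Discard that set. Choose $t$ such that the levels in $t+4\mathbb Z$ are regular and the remaining points $z^\uparrow$ on these levels have total length at least $cN$. Mark the level curves that contain the corresponding points $z_\pm$.

Let $\Gamma$ be a curve at one of these levels. Its {\it children} are the level curves inside it that are $4$ units lower. Colour each point of $\Gamma$, with finitely many exceptions, by the child vertically below it. Each colour has total length at least $2\pi$. By planarity, no two colours alternate as $i,j,i,j$ around $\Gamma$. Moreover, the colour changes at any point whose descending segment hits a cone point $\zeta$. Indeed, the two sides of the segment descend into different sectors of $\{h<h(\zeta)\}$ at $\zeta$, and by the maximum principle these sectors lie in different components of that set.

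Suppose that $z^\uparrow\in\Gamma$. Since $R(z)<2$, the arc of length $4$ centred at $z^\uparrow$ hits a cone point when it is pushed down by $4$. So it carries at least two colours. Its ends have different colours, for otherwise another colour would be confined to this arc, whose length is less than $2\pi$. Both ends have marked colours.

Let $\Gamma$ have $k(\Gamma)$ marked children. A cyclic sequence in $k\ge1$ colours without alternation has at most $2k-2$ changes of colour. Therefore the points $z^\uparrow\in\Gamma$ have total length at most $8(k(\Gamma)-1)^+$, and $\sum_\Gamma(k(\Gamma)-1)^+\ge cN$. The curves form a tree under nesting, so this sum is at most the number of innermost marked curves. These are the required curves.
\end{proof}

\begin{proposition}[\bf A good backward orbit]\label{prop:orbit}
For large $n$ there are free points $z_0,\dots,z_{k_*}$, depending on $n$, with $z_{k+1}=G(z_k)$ and with the following properties.
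\begin{itemize}
\item[(a)] $\sum_k\eta(z_k)\le C$.
\item[(b)] $R(z_0)\le C$ and $\delta(z_0)\le\tau+C$, but $\delta(z_{k_*})-\tau\to\infty$.
\item[(c)] For each fixed $\rho\ge2$ and large $n$, at most $C\rho^2\log^2\rho$ indices $k$ satisfy $R(z_k)\le\rho$.
\item[(d)] For each fixed $\rho$, the polynomials $p_{z_k}$ with $R(z_k)\le\rho$ are locally bounded in $\C$ as $n\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We first select a trajectory of a flow that imitates $G$, and then follow it by a true orbit. Let $R_0>R_*$ be a large constant, and let $\chi(t)=\min(1,(t-1)^+)$. Put $\sigma=\chi(R/R_0)\Im v/\Re v$ at free points and $\sigma=0$ elsewhere. By Lemma \ref{lem:step}, the local Lipschitz constant of $\sigma$ is at most $C\eta_0$, where $\eta_0=\eta\mathbf 1_{\{R\ge R_0\}}$.

Let $I$ be the union of the arcs of Lemma \ref{lem:arcs}, and let $\gamma_z$ be the trajectory of $\dot W=1+i\sigma$ that starts at $z\in I$. We discard the finitely many trajectories that hit cone points. The others are pairwise disjoint, because they ascend and the curves of Lemma \ref{lem:arcs} are not nested. Their points with $R>R_*$ are free: if $\omega(w)=1$, then $R\ge R(w)-\pi$ everywhere inside the level curve through $w$, whereas $R\le11$ on $I$.

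On $I$ we have $|p|\le e^{11}2^d$ if $p$ is monic, so $I\subset D(0,1000)$. On $|z|=1000$ we have $c/d\le r\le C$, and hence $\delta>\tau+L$ by \eqref{eq:contra} and \eqref{eq:stall}. So there is a first time $t_*=t_*(z)$ at which $\delta(\gamma_z(t))=\tau+L$. Let $t'\le t_*$ be the largest time with $\int_0^{t'}\eta_0(\gamma_z)\,dt\le1$. Up to time $t'$ the flow distorts horizontal lengths by a bounded factor. Thus, for $g\ge0$,
\begin{equation}\label{eq:flux}
\int_I\int_0^{t'}g(\gamma_z(t))\,dt\,|dW|\le C\int_{\mathcal L}g\,d\mu,\qquad\mathcal L=\{\delta\le\tau+L\}.
\end{equation}
By Lemma \ref{lem:net}(b), the part of $\mathcal L$ on which $2^{j-1}<R\le2^j$ and $i\le\omega R<i+1$ has area at most $C4^jN(\tau+L+C(i+j))$. On this part $\eta\le C8^{-j}e^{-i/10}$. Summing and using \eqref{eq:stall}, we get $\int_{\mathcal L}\eta_0\,d\mu\le CR_0^{-1/2}N$ for large $n$. Since $I$ has length at least $cN$, we can fix $R_0$ so that $t'=t_*$ on three quarters of $I$. We keep only these trajectories and stop them at time $t_*$.

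Fix $j\ge1$. For suitable constants $C$ and $M_j$, and for large $n$, each of the following conditions fails on at most a proportion $1/(10j^2)$ of $I$.
\begin{itemize}
\item[(i)] The trajectory spends time at most $Cj^24^j$ in $\{R\le2^j\}$.
\item[(ii)] Every net point $x$ within $d_r$-distance $j$ of the trajectory satisfies $\delta(x)\le\tau$ and $\max_{|w|\le j}|p_x|\le M_j$.
\end{itemize}
For (i), use \eqref{eq:flux} and the bound $\mu(\mathcal L\cap\{R\le2^j\})\le C4^jN(\tau+2L)$. For (ii), note that the net points concerned have $\delta\le\tau+2L$. By \eqref{eq:stall} and Lemma \ref{lem:good}, those that violate (ii) number at most an arbitrarily small multiple of $N$, if $M_j$ is large. Now apply \eqref{eq:cross} and \eqref{eq:flux}.

We can therefore choose a trajectory $\gamma$ that satisfies (i) and (ii) for all $j\le j_n$, where $j_n\to\infty$. By (ii) and Lemma \ref{lem:net}(b), $R(\gamma(t_*))\to\infty$. Let $t_0<t_*$ be the last time at which $R(\gamma(t))=4R_0$, and put $z_0=\gamma(t_0)$. Define $z_{k+1}=G(z_k)$ and $t_k=t_0+h(z_k)-h(z_0)$, for as long as $t_k\le t_*$. Write $z_k=\psi_{\gamma(t_k)}(iy_k)$ with $y_k$ real. As long as $|y_k|\le R_0/10$, we have
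$$|y_{k+1}-y_k|=\Big|\int_{t_k}^{t_{k+1}}\big(\sigma(z_{k+1})-\sigma(\gamma(t))\big)dt\Big|\le C(1+|y_k|)\int_{t_k}^{t_{k+1}}\eta(\gamma(t))\,dt.$$
By Gronwall's inequality $|y_k|\le C$, with $C$ independent of $R_0$. So the construction continues up to time $t_*$ if $R_0$ is large enough. The values of $\eta$ at free points a bounded flat distance apart are comparable, which gives (a). Property (c) follows from (i). Properties (b) and (d) follow from (ii) and the definition of $t_*$.
\end{proof}

It remains to show that the two halves of (b) are incompatible. The first step is to rule out Picard exceptional values for the limit maps.

\begin{lemma}[\bf No exceptional values]\label{lem:picard}
Let $f$ be entire and suppose that $f'/f$ is not rational. Then $H_f$ takes every value in $\Ch$ infinitely often.
\end{lemma}

\begin{proof}
Suppose that $H_f$ takes the value $y$ only finitely often. On $1/2<|\zeta|<2$ put $f_t(\zeta)=f(t\zeta)$ if $y=\infty$, and $f_t(\zeta)=f(y+t/\zeta)$ otherwise. By M\"obius covariance, $H_{f_t}$ has no poles for large $t$. Let $g_t=-f_t/f_t'$. At the zeros of $g_t$, the number $1/g_t'$ is a negative integer. Hence $g_t'\ne1$ by \eqref{eq:H}, and Theorem \ref{thm:berg} shows that the functions $\zeta f_t'/f_t$ form a normal family.

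Up to sign, these functions are rescalings of $Q(z)=(z-b)f'(z)/f(z)$, where $b=0$ or $b=y$. Since $f$ is transcendental, $Q$ tends to infinity along the maximum modulus points of $f$ on the circles $|z-b|=t$. So every limit function as $t\to\infty$ takes the value $\infty$ on each circle $|\zeta|=\mathrm{const}$, and is therefore identically $\infty$. Thus $Q(z)\to\infty$ as $z\to\infty$, and $Q$ is rational. This is a contradiction.
\end{proof}

To avoid repeated extraction of subsequences, we fix a nonprincipal ultrafilter on the indices $n$. From now on limits in $n$, and the words ``bounded'' and ``for large $n$'', refer to it. Let $\mathbf x=(x_n)$ be a sequence of free points. Let $E(\mathbf x)$ be the set of $w\in\Ch$ with the following property: for every neighbourhood $V$ of $w$ there is $c_V>0$ such that, for large $n$,
$$V\cap\frac{A_n-x_n}{u(x_n)}\quad\text{contains a spherical disk of radius }c_Ve^{-\tau_n}.$$
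The set $E(\mathbf x)$ is closed. It is nonempty if and only if $\delta(x_n)-\tau_n$ is bounded above.

\begin{lemma}[\bf Invariance of the limit set]\label{lem:inv}
Suppose that $R(x_n)$ is bounded, that $E=E(\mathbf x)$ is nonempty, and that $f_n(w)=p(x_n+u(x_n)w)/p(x_n)$ converges locally uniformly to an entire function $f$. Then $E$ is infinite, $\infty\in E$, and $H_f$ maps $\Ch\setminus E$ into itself.
\end{lemma}

\begin{proof}
We have $f(0)=f'(0)=1$. The function $f/f'$ is not affine. Otherwise $f$ would be $e^w$ or $(1+w/m)^m$, whose flat metrics are complete and have no cone points, and this would force $R(x_n)\to\infty$.

Suppose for a moment that $f'/f$ is rational. Then $f/f'=O(w)$ at infinity, so $f/f'$ has a pole, which is a repelling fixed point of $H_f$. Also $H_f(w)=\nu w+O(1)$ at infinity, with $0<\nu\le1$. So $H_f$ has degree at least two, and $\infty$ is in its Julia set. Together with Lemma \ref{lem:picard}, this shows that $H_f$ is never constant.

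We now show that $w\in\C$ and $H_f(w)\in E$ imply $w\in E$. Some care is needed, because $H_{f_n}$ need not converge uniformly near $w$. Constants in this paragraph depend on $f$ and $V$. Postcompose $H_{f_n}$ and $H_f$ with a rotation of the sphere that takes $H_f(w)$ to $0$, and call the results $F_n$ and $F$. The numerators and denominators of $F_n$ converge. So, for a small disk $V$ about $w$, the function $F$ is holomorphic on $\overline V$, and $F_n\to F\neq0$ uniformly on $\partial V$. Moreover, the number of critical points of $F_n$ in $V$ is bounded, and so is the number of preimages in $V$ of any small $y$. The rotated and rescaled basin contains a disk of radius $ce^{-\tau_n}$ as close to $0$ as we wish. Shrinking it by a bounded factor, we may assume that it contains no critical value of $F_n|_V$. Let $y$ be its centre, and let $g_i$ be the inverse branches of $F_n$ from it into $V$. Then
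$$\sum_iF'(g_i(y))\,g_i'(y)=\frac1{2\pi i}\oint_{\partial V}\frac{F'(\zeta)\,d\zeta}{F_n(\zeta)-y},$$
and the right side is close to the number of zeros of $F$ in $V$, which is positive. So $|g_i'(y)|\ge c$ for some $i$, and Koebe's theorem gives $w\in E$.

If $f'/f$ is not rational, Lemma \ref{lem:picard} finishes the proof. If it is rational, then $E$ is a closed backward invariant set for the rational map $H_f$. Suppose that $E$ is finite. Then it consists of superattracting periodic points. These are finite and are not zeros of $f'$, so $H_{f_n}\to H_f$ uniformly near them. A fixed neighbourhood of such a point is then attracted to a single cycle of $H_{f_n}$. This neighbourhood meets the rescaled basin, so it is contained in it. Hence it is contained in $E$, a contradiction. So $E$ is infinite and contains the Julia set, and in particular $\infty$.
\end{proof}

Between two passages near cone points we control the iterates only on a disk. The next lemma bounds the resulting loss in the Schwarz lemma. It is essential that this loss is much smaller than $1/\rho$.

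\begin{lemma}[\bf Localized Schwarz lemma]\label{lem:local}
For every $b>0$ the following holds for all large $\rho$. Let $\mathbf x$ be a sequence of free points with $R(x_n)\ge\rho$, let $E=E(\mathbf x)$, and let $\psi=\lim(\psi_{x_n}-x_n)/u(x_n)$ on $D(0,\rho/10)$. Suppose that $\psi^{-1}(E)$ meets $D(0,b)$ and that $0\notin E$. Then every holomorphic map $g:D(0,\rho^{0.95})\setminus\psi^{-1}(E)\to\Ch\setminus E'$, with $E'$ closed and $g(0)=0$, satisfies
$$\lambda_{E'}(0)\,|g'(0)|\le(1+\rho^{-1.1})\,\lambda_E(0).$$
\end{lemma}

\begin{proof}
Put $\lambda=(\lambda_E\circ\psi)|\psi'|$, $B=\rho^{0.01}$ and $\omega=\lim\omega(x_n)$. We first claim that
\begin{equation}\label{eq:lower}
\lambda(W)^2\ge\frac{0.9}{|W|^2+B^2}\qquad\text{for }|W|\le\rho^{0.95}.
\end{equation}
Basins are completely invariant. So, by Lemma \ref{lem:step}, the set $\psi^{-1}(E)$ contains points $e+jv_0(\omega)+O(1/\rho)$ for all integers $|j|\le\rho/100$, where $|e|<b$. Also $\psi''/\psi'=\omega+O(1/\rho)$. Suppose that \eqref{eq:lower} fails along a sequence of examples with $\rho\to\infty$. By periodicity we may assume that $y=|\Im W|$ satisfies $\omega y\le\pi$.

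If $y$ stays bounded, consider $\zeta\mapsto\psi(W+\zeta)$, normalized by an affine map to be $\zeta+O(\zeta^2)$. A subsequence converges to $(e^{a\zeta}-1)/a$ with $a\ge0$, which means $\zeta$ if $a=0$. The correspondingly normalized sets $E$ converge to an infinite set. By \eqref{eq:lsc}, $\lambda(W)$ is bounded below, which is a contradiction because $B\to\infty$.

If $y\to\infty$, use $\psi(W+y\zeta)$ instead. The limit has the same form, with $0\le a\le\pi$. The limit of the sets $E$ now contains the image of a line $\Im\zeta=\pm1$, and this image is a line or a ray. The component of its complement that contains $0$ is the conformal image of a half-plane or a strip adjacent to the line $\Im\zeta=\pm1$. So \eqref{eq:lsc} gives $\liminf y\lambda(W)\ge1$, again a contradiction. This proves \eqref{eq:lower}.

Now put $t=|W|^2$ and
$$q=\Big(\frac{t+2B^2}{\rho^{1.9}+2B^2}\Big)^{3/5},\qquad \varphi=-2\log(1-q),\qquad \xi=\frac q{1-q}.$$
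By \eqref{eq:lower},
$$\Delta q=\frac{1.44\,t+4.8B^2}{(t+2B^2)^2}\,q\le2\lambda^2q,\qquad|\nabla q|^2=\frac{1.44\,t}{(t+2B^2)^2}\,q^2\le2\lambda^2q^2.$$
Hence $\Delta\varphi\le4\lambda^2(\xi+\xi^2)\le\lambda^2((1+\xi)^4-1)=\lambda^2(e^{2\varphi}-1)$. So the metric $\lambda e^\varphi|dW|$ has curvature at least $-1$. It is complete on the domain of $g$, and $\varphi(0)=O(\rho^{-1.128})$. Theorem \ref{thm:yau} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the orbit of Proposition \ref{prop:orbit}. For an index $k$, which may depend on $n$, let $E_k$ be the limit set of the sequence $(z_k)$, and put $\Lambda_k=\lambda_{E_k}(0)$. For $k\le l$ put
$$D_{k,l}=\lim\prod_{k<i\le l}|1-v'(z_i)|.$$
This is the limit of the flat derivative of $H_p^{l-k}$ at $z_l$. By (a), $D_{k,l}\ge c_0$ for an absolute constant $c_0>0$. By (b), (d) and Lemma \ref{lem:inv}, $\Lambda_0>0$. Put $\Lambda_*=\frac{c_0}2\min(\Lambda_0,1)$, and let $\rho$ be large in terms of $\Lambda_*$. We use two estimates.

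First, suppose that $k<k_*$, $R(z_k)\le3\rho$ and $\Lambda_k>0$. Then (d), Lemma \ref{lem:inv} and the Schwarz lemma give
\begin{equation}\label{eq:one}
\Lambda_{k+1}\ge D_{k,k+1}\Lambda_k.
\end{equation}

Second, suppose that $R(z_i)\ge\rho$ for $k\le i\le l$ and that $\Lambda_k\ge\Lambda_*$. Then
\begin{equation}\label{eq:long}
\Lambda_l\ge(1+\rho^{-1.1})^{-1}D_{k,l}\Lambda_k.
\end{equation}
Indeed, in the flat charts at $z_i$ and $z_{i-1}$ the map $H_p$ is $W\mapsto W-v(W)+v(0)$. By (a) and Lemma \ref{lem:step}, the composition of these maps is $C$-bi-Lipschitz on $D(0,c\rho)$. Let $\Psi$ be its limit, and let $\psi_k,\psi_l$ be the limit charts. By complete invariance of the basins, $\psi_l(W)\in E_l$ if and only if $\psi_k(\Psi(W))\in E_k$. Since $\Lambda_k\ge\Lambda_*$, the set $\psi_k^{-1}(E_k)$ meets $\overline D(0,2/\Lambda_*)$. So $\psi_l^{-1}(E_l)$ meets $D(0,C/\Lambda_*)$. If $0\in E_l$ there is nothing to prove. Otherwise, apply Lemma \ref{lem:local} to $g=\psi_k\circ\Psi$.

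We have $|R(z_{k+1})-R(z_k)|\le3$. By (c) and averaging, there is $\rho'\in[2\rho,3\rho]$ such that $R(z_k)\le\rho'<R(z_{k+1})$ for at most $C\rho\log^2\rho$ indices $k$. The orbit therefore splits into boundedly many single steps as in \eqref{eq:one}, and at most $C\rho\log^2\rho$ stretches as in \eqref{eq:long}. For large $\rho$,
$$(1+\rho^{-1.1})^{C\rho\log^2\rho}\le2.$$
By induction over these pieces, $\Lambda_k\ge\frac12D_{0,k}\Lambda_0\ge\Lambda_*$ at the end of each of them. In particular $E_{k_*}$ is nonempty, so $\delta(z_{k_*})-\tau$ is bounded above. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem A]
If $p$ has only one root, its basin is $\C$. Otherwise, apply Theorem \ref{thm:main} to $p(Mz)$, where $M\ge1$. For an absolute constant $\kappa_0$ we obtain a disk $D(w,t)\subset A$ with $t\ge d^{-\kappa_0}(M+|w|^2/M)$. This disk omits a root, so $t\le|w|+1$. Taking $M$ large, we get $|w|\ge13$ and $t\ge d^{-\kappa_0}|w|$.

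It remains to move this disk to the fixed annulus. For $|z|>1$, the image of the closed unit disk under $\zeta\mapsto1/(z-\zeta)$ is convex. So $u(z)=(z-\beta(z))/d$ with $|\beta|\le1$, and $|\beta'|\le1/(|z|^2-1)$ by the Schwarz--Pick lemma. With $\nu=\nu_d$ we find, for $|z|\ge2$,
$$|H_p(z)-\nu z|=(1-\nu)\Big|\frac{(d+1)\beta-z\beta'}{d+1-\beta'}\Big|\le2(1-\nu).$$
Hence, for every $k$, the map $g(\zeta)=H_p^k(\nu^{-k}\zeta)$ satisfies $|g(\zeta)-\zeta|\le2$ for $|\zeta|\ge4$, and $|g'-1|\le1/2$ for $|\zeta|\ge8$. Choose $k$ with $13\le\nu^k|w|<39$. Then $A$ contains the disk of radius $d^{-\kappa_0}/2$ about $g(\nu^kw)$, and this disk lies in $\{10<|z|<50\}$. Take $\kappa=\kappa_0+1$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Let $p$ have degree $d\ge2$. Near $\infty$, the Koenigs coordinate $\phi_p(z)=z+O(1)$ conjugates $H_p$ to multiplication by $\nu_d$. So each basin defines a subset of the torus $\mathbb T_d=\C^*/\nu_d^{\mathbb Z}$. We give this torus the metric $|dz|/(|z|\log(1/\nu_d))$. Its area is $2\pi/\log(1/\nu_d)\le\pi d$, and its essential closed curves have length at least one. Let $\theta(p,\alpha)$ be the proportion of $\mathbb T_d$ that is not covered by the basins of the roots other than $\alpha$.

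\begin{lemma}[\bf Nesting clusters]\label{lem:nest}
Let $q$ be a polynomial with a root of multiplicity $m\ge2$ at $0$, such that almost every orbit of $H_q$ converges to a root. Let $p$ have degree $m$, let $p(\alpha)=0$, and let $\epsilon>0$. Then some polynomial $\tilde q$ of the same degree as $q$ has a root $\tilde\alpha$ with $\theta(\tilde q,\tilde\alpha)\le\theta(q,0)\,\theta(p,\alpha)+\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $p$ is monic. Put $q_t(z)=(t/z)^mp(z/t)q(z)$, where $t=\nu_m^ns$ and $s$ is uniformly distributed in a fundamental annulus of $\mathbb T_m$. Let $n\to\infty$. Then $\phi_{q_t}\to\phi_q$. Also $H_{q_t}\to H_q$ and $H_{q_t}(tw)/t\to H_p(w)$, locally uniformly off finite sets. The convergence is uniform near the nonzero roots of $q$ and near the roots of $p$, respectively. Moreover, with constants depending on $p$ and $q$,
\begin{equation}\label{eq:neck}
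H_{q_t}(z)=\nu_mz\,\big(1+O(|z|+|t/z|)\big)\qquad\text{for }C|t|\le|z|\le c.
\end{equation}

Fix a point of the torus of $q$, represented by $z$ near $\infty$. Let $z_t\to z$ represent the same point for $q_t$. We ignore the null set of pairs $(z,s)$ for which the orbits below meet the exceptional finite sets. If $z$ converges to a nonzero root of $q$, so does $z_t$ for large $n$. Otherwise $\xi=\lim\nu_m^{-i}H_q^i(z)$ exists and is nonzero. By \eqref{eq:neck}, along a subsequence of any given subsequence of $n$,
$$t^{-1}H_{q_t}^{n-i}(z_t)\to w_i=\nu_m^{-i}(\xi/s)\big(1+O(\nu_m^i)\big)$$
for all large $i$, and $H_p(w_{i+1})=w_i$. Hence $w_i$ represents the class of $\xi/s$ in $\mathbb T_m$, which is uniformly distributed. With probability $1-\theta(p,\alpha)$ it lies in the basin of a root $\beta\ne\alpha$ of $p$, and then $z_t$ converges to $t\beta$ for large $n$. By Fatou's lemma, the upper limit of the mean of $\theta(q_t,t\alpha)$ is at most $\theta(q,0)\theta(p,\alpha)$.
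\end{proof}

In the next proof, the use of annuli in the torus at infinity follows \cite{HSS}.

\begin{proposition}[\bf A deficient root]\label{prop:def}
There are an integer $j\ge2$ and $\epsilon_0>0$ with the following property. For every $k\ge1$ there is a polynomial $q$ of degree $3jk$, with a root of multiplicity $jk$ at $0$, such that almost every orbit of $H_q$ converges to a root and $\theta(q,0)\le\frac13-\epsilon_0$.
\end{proposition}

\begin{proof}
Let $P(\zeta)=\zeta(\zeta-1)(\zeta-b)$ with $|b|=100$. It has a lower cone point near $1/2$ and an upper one near $2b/3$. At an intermediate height, the level curve around $0$ and $1$ consists of two arcs of length $2\pi$, which descend vertically to $0$ and to $1$. One line descending from the upper cone point meets this curve. It does so at the middle of the arc of $0$ if $b=-100$, and at the middle of the arc of $1$ if $b=100$. Fix a large absolute constant $y_0$. By continuity, for each large $j$ we can choose $b$ so that this line meets the arc of $0$ at distance $y_0/j$ from one of its ends. Put
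$$q(z)=P(z^k)^j.$$
Below we let $j\to\infty$, and all estimates are uniform in $k$.

The flat surface of $q$ is a $k$-fold cover of that of $P$, magnified by $j$. It has $k$ lower and $k$ upper cone points, at mutual distances at least $cj$. The two critical heights differ by more than $2j$, and all level curves have length at least $2\pi j$. For each of the $2k$ roots $\beta\ne0$, the vertical lines that descend to $\beta$ form a strip $V_\beta$ of width $2\pi j$. Its sides are the two lines ascending from a cone point $c_\beta$. If $c_\beta$ is a lower cone point, the nearest upper cone point is at distance $y_0$ from $V_\beta$.

Since there are only two critical heights, Lemma \ref{lem:step} has the following consequence. Along an orbit segment on which $R\ge\rho>R_*$, the total horizontal displacement is $O(1/\rho)$, and the flat derivative is bounded above and below. We call this the {\it drift bound}.

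Near a cone point $\zeta$ we have $q=q(\zeta)\exp(x^2+o(1))$ in a suitable affine coordinate $x$. In this coordinate $H_q$ converges locally uniformly to
$$B(x)=x-\frac{2x}{2x^2-1},\qquad B'(x)=\frac{4x^4+3}{(2x^2-1)^2}.$$
The map $B$ preserves the upper and lower half-planes, and its Julia set is $\mathbb R\cup\{\infty\}$. Off the real axis, $B^i(x)^2=-2i+O(1)$ locally uniformly. The real axis corresponds to the two lines ascending from $\zeta$, and the imaginary axis to the two descending lines.

The map $H_q$ has $4k+2$ fixed points, all simple, and so it has $8k$ critical points. These are accounted for by the four nonreal critical points of $B$ at each cone point. Their orbits descend within an absolute distance of the lines descending from the cone points. If $y_0$ is large, the drift bound keeps them in the free region, and they converge to roots. So $H_q$ is hyperbolic, and almost every orbit converges to a root.

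Next we show that each $\beta\ne0$ has a basin of area at least $\pi j-o(1)$ in the torus. Fix $\epsilon>0$. Consider a point of $V_\beta$ about $j$ units higher than $c_\beta$, at distance at least $\epsilon/2$ from the sides. Take $\rho$ much larger than $1/\epsilon$. By the drift bound, its orbit stays in $V_\beta$, at distance at least $\epsilon/4$ from the sides, unless it comes within distance $\rho$ of $c_\beta$. If it does come that close, it lies at that moment in a fixed compact subset of the half-plane corresponding to $V_\beta$, and it then follows an orbit of $B$. In both cases it converges to $\beta$, provided that $j$ is large.

Take the horizontal segment across $V_\beta$ that lies $j$ units higher than $c_\beta$, and shorten it by $\epsilon$ at each end. On it $v=2+O(j^{-2})$ and $v'=O(j^{-3})$. The segments $[W,W-v(W))$ issuing from it fill a region in the basin of $\beta$ that meets each forward orbit at most once. By the drift bound, all iterates of $G$ are defined on this region and stay within distance $1$ of $V_\beta$. They embed the region conformally in the torus, and each segment becomes an essential closed curve. By the length--area inequality, the image $U_\beta$ has area at least $(\pi j-\epsilon)(1-O(j^{-2}))$. Since $\epsilon$ is arbitrary, we can make this $\pi j-o(1)$.

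Finally we find some additional area. Let $c_\beta$ be a lower cone point. By the drift bound and the above, the points of $V_\beta$ at distance more than $1$ from its sides, near the upper critical height, converge to $\beta$. So, in the coordinate $x$ at the nearest upper cone point, the basin of $\beta$ contains a disk that does not depend on $j$. The iterated preimages of this disk under $B$ accumulate at every real point. Hence the basin also contains a fixed small disk near a large real value of $x$, within flat distance $1$ of a line ascending from the upper cone point. The iterates of $G$ carry this disk to a subset of the torus of area at least $c_1>0$, where $c_1$ does not depend on $j$. They stay within distance $2$ of that line, whose distance from $V_\beta$ is at least $y_0$. So this subset is disjoint from $U_\beta$.

Altogether, the basins of the nonzero roots cover area at least $2\pi jk+k(c_1-o(1))$ in a torus of area at most $3\pi jk$. Fix $j$ large and put $\epsilon_0=c_1/(6\pi j)$.
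\end{proof}

\begin{proof}[Proof of Theorem B]
Start with $z^j$, and apply Lemma \ref{lem:nest} repeatedly to the polynomials of Proposition \ref{prop:def} with $k=1,3,9,\dots$. For each $n$ we obtain a polynomial of degree $m=3^nj$ that has a root with $\theta\le(\frac13-\frac{\epsilon_0}2)^n$.

Given a large $d$, choose $n$ with $d/6<m\le d/2$, and apply Lemma \ref{lem:nest} once more with $q=z^m(z-1)^{d-m}$. Its hypothesis holds as in Proposition \ref{prop:def}: near the only cone point $H_q$ is close to $B$, so the four critical points of $H_q$ converge to roots. For a suitable absolute $\varepsilon>0$, this gives a polynomial $p$ of degree $d$ and a root $\alpha$ with $\theta(p,\alpha)\le d^{-1-\varepsilon}$.

Let $\mathcal S$ have fewer than $d^{1+\varepsilon}$ points, and choose $z_0\in\mathbb D\setminus\mathcal S$. Let $t$ be uniformly distributed in a fundamental annulus of $\mathbb T_d$ close to $0$. Then $p((z-z_0)/t)$ belongs to $\mathcal P_d$. For each $z\in\mathcal S$, the probability that $z$ lies in the basin of the root $z_0+t\alpha$ is at most $\theta(p,\alpha)+o(1)$ as the annulus shrinks. So for some $t$ no point of $\mathcal S$ lies in this basin, and $\mathcal S$ is not universal.
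\end{proof}

\end{document}
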